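\documentclass[10pt,fleqn]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dy}{\partial}
\newcommand{\ddt}[1]{\frac{\mathrm{d}{#1}}{\mathrm{d}t}}
\newcommand{\dtau}{\>\mathrm{d}\tau}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}{\nabla}
\newcommand{\kb}{{\boldsymbol{k}}}
\newcommand{\vb}{{\boldsymbol{v}}}
\newcommand{\Dom}{\mathscr{M}}
\newcommand{\wb}{\bar\omega}
\newcommand{\wt}{\tilde\omega}
\newcommand{\ft}{\tilde f}
\newcommand{\pt}{\tilde\psi}
\newcommand{\pht}{\tilde\phi}
\newcommand{\cht}{\tilde\chi}
\newcommand{\Ray}{\mathcal{R}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\Tm}{\mathcal{T}}
\newcommand{\Oh}{\mathsf{O}}
\newcommand{\oh}{\mathsf{o}}
\newcommand{\pf}{\medskip\noindent{\sc Proof.}\ }

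\begin{document}

\title[Sharp zonal bounds on the $\beta$-plane]%
{Sharp zonal bounds for the\\ Navier--Stokes equations on the $\beta$-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how nearly zonal a forced viscous flow on the periodic
$\beta$-plane must be. With unit viscosity, $\eps=1/\beta$ and a velocity
forcing of size $K$ in $H^m$, $m\ge0$, the time-averaged non-zonal enstrophy
is at most $cK^2\{(\eps K)^{m+1}+\eps^{(m+1)/2}+\eps^2\}$ for all $\eps$ and
$K$. This bound is attained, up to a constant, throughout
$\beta\ge\max\{1,K^{1+\eta}\}$ for any $\eta>0$. We also find the optimal
rates in $H^s$, pointwise in time. For steady square-integrable forcing, the
global attractor is a point once $\beta\ge cK^2\log K$, but need not be when
$\beta\simeq K^{5/3}$. In the Gevrey class of order $1/\alpha>1$, the
threshold is exactly of order $K(\log K)^{2/\alpha}$.
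\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A Coriolis parameter that varies with latitude drives two-dimensional flows
towards zonal ones, that is, flows independent of the longitude $x$
\cite{rhines}. For the forced Navier--Stokes equations on the periodic
$\beta$-plane, this was made rigorous by Al-Jaboori and Wirosoetisno
\cite{aw}. With $\eps\sim1/\beta$, they showed that the non-zonal vorticity
eventually satisfies $|\wt|_{H^s}^2\le\eps M_s$ if the vorticity forcing $f$
is bounded in $H^{s+2}$ and $\dy_tf$ in $H^s$. For steady $f\in H^2$ and
small $\eps$, they deduced that the global attractor is a point. The sphere
was treated in \cite{dw}.

Later work has made these statements quantitative. For steady $f\in H^2$ of
size $K\ge1$, Miyajima and Wirosoetisno \cite{mw} give $M_0\le cK^4$, which
improves on the trivial bound $cK^2$ when $\eps K^2$ is small. Farhat, Kumar
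and Martinez \cite{fkm} show, for a smooth force of fixed shape and Grashof
number $G$, that the attractor is a point if
$\eps\lesssim G^{-9/2}(1+\log G)^{-1/2}$, and they estimate its dimension for
$\eps\lesssim G^{-5/2}$. For steady Gevrey forces, approximations of higher
order in $\eps$ are constructed in \cite{thesis}.

In this article we find the true size of $\wt$. If the velocity forcing has
size $K$ in $H^m$, where $m\ge0$ is arbitrary, then
\[
   \limsup_{t\to\infty}\int_t^{t+1}|\wt|_{L^2}^2\dtau
   \le cK^2\bigl\{(\eps K)^{m+1}+\eps^{(m+1)/2}+\eps^2\bigr\}
\]
with no restriction on $\eps$ or $K$. For $m=0$ and steady forcing, $K$ is the
Grashof number, so the flow is nearly zonal as soon as $\beta\gg G\ge1$. The
three terms come from Rossby waves held stationary by an eastward current,
from modes too slow to feel the rotation, and from the response at the largest
scales. Steady solutions attain the bound whenever $\eps\le1$ and
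$\eps K^{1+\eta}\le1$, for any fixed $\eta>0$. Under exactly the hypotheses of
\cite{aw}, we also improve $|\wt|_{H^s}^2\le\eps M_s$ to
$|\wt|_{H^s}^2\le\eps^2\log(1/\eps)M_s$. The logarithm is absent for steady
forces and cannot be removed in general.

For steady forcing, we show that the attractor is a point when
$\beta\ge cK^{1+2/(m+2)}\log K$. Taking $m=0$, this covers the whole range
of \cite{fkm} for large $G$, with no smoothness assumption. The Rayleigh--Kuo
criterion \cite{kuo} suggests that $\beta\ge cK$ should suffice for smooth
forces, and dimensional analysis suggests $\beta\ge cG^{3/2}$ for
square-integrable ones. Both guesses are false: we construct forces with two
steady states at $\beta\simeq K^{1+2/(3m+3)}$. In Gevrey classes our upper and
lower bounds on the threshold agree up to a constant. In Sobolev classes they
do not, and the exact exponent remains open.

Our upper bounds rest on Arnold's energy--Casimir functional \cite{arnold},
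in the finite-amplitude form of McIntyre and Shepherd \cite{ms}. Shepherd used
such invariants to constrain inviscid $\beta$-plane flow \cite{tgs87} and to
bound the saturation of shear instabilities \cite{tgs88}; a combination of
energy and enstrophy was applied to forced Kolmogorov flow in \cite{ty}. Here
the functional is adapted to a truncated, time-dependent, non-zonal reference
flow in the presence of viscosity. The idea that resonance with a stationary
Rossby wave can produce several equilibria goes back to the low-order model of
Charney and DeVore \cite{cd}; see \cite{lfl} for an experiment.

Section~\ref{s:pre} contains the basic differential inequality. The bounds on
$\wt$ and their optimality are proved in Section~\ref{s:bd}, and the attractor
is studied in Section~\ref{s:attr}. The Appendix constructs a trapped wave
needed there.

\medskip
We work on $\Dom=[0,L_1]\times[-L_2/2,L_2/2]$, periodic in both directions,
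with the vorticity equation
\begin{equation}\label{q:eq}
   \dy_t\omega+J(\psi,\omega)+\eps^{-1}\dy_x\psi=\Delta\omega+f,
   \qquad\Delta\psi=\omega.
\end{equation}
Here $J(a,b)=a_xb_y-a_yb_x$, the velocity is $\vb=(-\psi_y,\psi_x)$, and
$\omega$, $\psi$ and $f$ have zero mean. A general viscosity $\mu$ is reduced
to this case by replacing $(\omega,t,f,\eps)$ with
$(\omega/\mu,\mu t,f/\mu^2,\mu\eps)$. In \cite{aw}, $\omega$ and $f$ are taken
to be odd in $y$. Our upper bounds do not need this symmetry, and all our
examples have it. Throughout, $\vb(0)\in L^2$.

We write $\bar w$ for the average of $w$ in $x$, and $\tilde w=w-\bar w$. The
$L^2$ norm and inner product are $|\cdot|$ and $(\cdot,\cdot)$, and
$|w|_s=|(-\Delta)^{s/2}w|$. Primes denote $y$-derivatives. We shall often use
\begin{equation}\label{q:cyc}
   (a,J(b,d))=(d,J(a,b)),\qquad (a,J(a,b))=0.
\end{equation}

\section{Preliminary Estimates}\label{s:pre}

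Regularity is measured by a weight, which is either
\[
   W(z)=(1+z)^m,\quad m\ge0,\qquad\text{or}\qquad
   W(z)=\exp(z^\alpha),\quad0<\alpha<1.
\]
Both are nondecreasing, with $W(0)=1$ and $W(z+z')\le W(z)W(z')$. We put
$\|w\|_s=|W(|\gb|)w|_s$ and, in terms of Fourier coefficients,
$[g]_W=\sum W(|\kb|)|g_\kb|$. Then $\|gw\|_0\le[g]_W\|w\|_0$. We assume
\begin{equation}\label{q:K}
   \sup_{t>0}\,\bigl\{\|f\|_{-1}+\|\dy_tf\|_{-3}\bigr\}\le K.
\end{equation}
For the first weight, this bounds $f$ in $H^{m-1}$ and $\dy_tf$ in $H^{m-3}$.
The hypothesis of the $H^s$ theorem in \cite{aw} is thus $m=s+3$. Constants
$c$ depend only on $\Dom$, $W$ and the exponents in the statement at hand.

For $t>0$, solutions have $\omega\in L^2_{\rm loc}H^1$ and
$\dy_t\omega\in L^2_{\rm loc}H^{-1}$, and
\begin{equation}\label{q:ens}
   \ddt{}|\omega|^2+|\gb\omega|^2\le|f|_{-1}^2\le K^2.
\end{equation}
If $f$ is bounded in $H^{s-1}$ for an integer $s\ge0$, then
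$\limsup_{t\to\infty}|\omega|_s$ is bounded independently of $\eps$ and of the
initial data \cite[\S2]{aw}. For steady $f$, there exist a steady solution and
a global attractor, as in the non-rotating case \cite{temam}.

For $\kappa\ge1$, let $P=P_\kappa$ be the projection onto $|\kb|\le\kappa$ and
$P^\perp=1-P$. For $g$ of zero mean, we have
\begin{align}
   |gb|&\le c\,|\gb g|\,|\dy_xb|&&\text{if }\bar b=0,\label{q:aniso}\\
   |gb|&\le c\,(\log\kappa)^{1/2}|\gb g|\,\bigl(|b|+\kappa^{-1}|\gb b|\bigr)
   &&\text{if }\kappa\ge2.\label{q:log}
\end{align}
The first follows from
$|gb|^2\le\int\sup_yg^2\,\mathrm{d}x\,\sup_x\int b^2\,\mathrm{d}y$ and the
one-dimensional Sobolev inequality. The second is of Brezis--Gallouet type
\cite{bg}. It follows from $|Pg|_{L^\infty}\le c(\log\kappa)^{1/2}|\gb g|$,
$|P^\perp g|_{L^4}\le c\kappa^{-1/2}|\gb g|$ and
$|b|_{L^4}^2\le c|b|\,|b|_{H^1}$.

The interaction of a zonal velocity $U(y)$ with a stream function $w$
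contributes $\Ray_U\dy_xw$ to the nonlinear term, where
\begin{equation}\label{q:ray}
   \Ray_Uw:=U\Delta w-U''w=\gb\cdot(U\gb w-w\gb U).
\end{equation}
If $U=PU$ and $w=P\tilde w$, these two expressions give
\begin{equation}\label{q:raybd}
   |\Ray_Uw|\le2\kappa^2[U]_W|w|,\qquad
   \|\Ray_Uw\|_{-1}\le2\kappa^2[U]_W\|w\|_{-1}.
\end{equation}

We compare $\omega$ with a reference flow $\omega_r=\omega_0+\omega_1$, where
$\omega_0$ is zonal with velocity $U(y,t)=-\psi_0'$. Its residual is
\[
   r:=f+\Delta\omega_r-\dy_t\omega_r-J(\psi_r,\omega_r)-\eps^{-1}\dy_x\psi_r.
\]
With $\phi=\omega-\omega_r=\Delta\chi$ and $Q=y+\eps\omega_0$, we have
\begin{equation}\label{q:phi}
   \dy_t\phi+J(\psi,\phi)+\eps^{-1}Q'\chi_x+J(\chi,\omega_1)=\Delta\phi+r.
\end{equation}
The next lemma makes no assumption on the size of $\phi$.

\begin{lemma}\label{t:arnold}
There is a $\delta>0$ with the following property. Suppose that $\kappa\ge1$,
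$U=PU$ and, for all $t$ and all $g\in H^1$ of zero mean,
\begin{align}
   &\eps\kappa^2|U|_{L^\infty}+\eps\,|\dy_tU|_{L^\infty}\le\delta,\label{q:H1}\\
   &|g\gb\psi_1|+\kappa^{-1}|g\,\omega_1|\le\delta\,|\gb g|.\label{q:H2}
\end{align}
Let $E=|\phi|^2+\kappa^2|\gb\chi|^2$ and $D=|\gb\phi|^2+\kappa^2|\phi|^2$.
Then there is a function $F(t)$ with $E/4\le F\le E\le cD$ and
\begin{equation}\label{q:F}
   \ddt{F}+\frac12D\le c\,R^2,\qquad R:=|r|_{-1}+\kappa\,|r|_{-2}.
\end{equation}
\end{lemma}

\pf
Let $H=y+\eps\kappa^2\psi_0$, so that $H'=1-\eps\kappa^2U$ and
$Q'=1-\eps U''$, and put $w=H'/Q'$. By \eqref{q:H1} and Bernstein's inequality,
\[
   |Q'-1|+|H'-1|\le c\delta,\qquad|w'|\le c\delta\kappa,\qquad
   |Q_t'|+|H_t'|\le c\delta\kappa^2
\]
pointwise. Define $\xi(y,p,t)$ and $\Gamma(y,p,t)$ by
\[
   Q(\xi)=Q(y)+\eps p,\qquad\Gamma_p=\eps^{-1}\{H(\xi)-H(y)\},\qquad
   \Gamma|_{p=0}=0.
\]
Then $\Gamma$ is periodic in $y$ and $|\xi-y|\le2\eps|p|$. Differentiating,
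\[
   \Gamma_{pp}=w(\xi),\qquad\Gamma_{py}=\eps^{-1}Q'(y)\{w(\xi)-w(y)\}.
\]
Integrating the second identity in $p$ gives
\begin{equation}\label{q:Gy}
   \eps^{-1}Q'\,\Gamma_p=\Gamma_y+\eps^{-1}H'p.
\end{equation}
We also have $Q'(\xi)\xi_t=Q_t(y)-Q_t(\xi)$ and
$\eps\Gamma_{pt}=H_t(\xi)-H_t(y)+H'(\xi)\xi_t$. Hence, for all real $p$,
\begin{equation}\label{q:Gbd}
   |\Gamma_{pp}-1|\le c\delta,\quad|\Gamma_{py}|\le c\delta\kappa|p|,\quad
   |\Gamma_y|\le c\delta\kappa p^2,\quad|\Gamma_t|\le c\delta\kappa^2p^2.
\end{equation}
From now on $\Gamma$ and its partial derivatives are evaluated at $p=\phi$. Set
\[
   F=\int_\Dom\Gamma+\frac{\kappa^2}2|\gb\chi|^2.
\]
For small $\delta$ we have $E/4\le F\le E$, and $E\le cD$ by Poincar\'e's
inequality.

Since $\Gamma_pJ(\psi,\phi)=J(\psi,\Gamma)-\psi_x\Gamma_y$ and
$(\chi_x,\phi)=0$, identity \eqref{q:Gy} yields
\[
   \bigl(\Gamma_p,J(\psi,\phi)+\eps^{-1}Q'\chi_x\bigr)
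   =-(\dy_x\psi_1,\Gamma_y)-\kappa^2(U\chi_x,\phi).
\]
Testing \eqref{q:phi} with $-\chi$ and using \eqref{q:cyc}, we find
\[
   \frac12\ddt{}|\gb\chi|^2+|\phi|^2
   =-(U\chi_x,\phi)+(\phi,J(\chi,\psi_1))-(r,\chi).
\]
Thus $(U\chi_x,\phi)$ cancels when \eqref{q:phi} is tested with
$\Gamma_p-\kappa^2\chi$, leaving
\begin{align*}
   \ddt{F}+(\gb\Gamma_p,\gb\phi)+\kappa^2|\phi|^2
   &=\int_\Dom\Gamma_t+(\dy_x\psi_1,\Gamma_y)-(\omega_1,J(\Gamma_p,\chi))\\
   &\qquad+\kappa^2(\phi,J(\chi,\psi_1))+(r,\Gamma_p-\kappa^2\chi).
\end{align*}
By \eqref{q:Gbd}, $|\gb\Gamma_p-\gb\phi|\le c\delta D^{1/2}$, so the last two
terms on the left add up to at least $(1-c\delta)D$. The first four terms on
the right are bounded by $c$ times
\[
   \delta\kappa^2|\phi|^2,\qquad\delta\kappa|\phi|\,|\phi\gb\psi_1|,\qquad
   D^{1/2}|\omega_1\gb\chi|,\qquad\kappa^2|\phi|\,\bigl||\gb\chi||\gb\psi_1|\bigr|,
\]
respectively. By \eqref{q:H2}, each is at most $c\delta D$. The last term is
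at most $cRD^{1/2}$, and \eqref{q:F} follows for small $\delta$.\qed

\section{Sharp Bounds on the Non-zonal Component}\label{s:bd}

\subsection{Energy and Mean Enstrophy}\label{s:l2}

A Rossby wave of wavenumber $|\kb|$ travels westward with speed
$1/(\eps|\kb|^2)$. A current of size $K$ cannot stop it if $\eps K|\kb|^2$ is
small, so in this range we can solve for the forced waves perturbatively. Put
\[
   \gamma_j=\gamma_j(\kappa):=\sup_{0\le z\le\kappa}(1+z)^j/W(z).
\]

\begin{lemma}\label{t:ref}
There is a $\delta_1>0$ such that, if $\kappa\ge1$ and
$\eps K\kappa^2\le\delta_1$, then $w=\omega-P\wb$ satisfies
\[
   \limsup_{t\to\infty}\Bigl\{|w(t)|_{-1}^2
   +\int_t^{t+1}\bigl(|w|^2+\kappa^{-2}|\gb w|^2\bigr)\dtau\Bigr\}\le c\rho^2,
   \qquad\rho:=\frac{K}{\kappa W(\kappa)}+\eps K\gamma_3.
\]
\end{lemma}

\pf
Let $\omega_0$ solve $\dy_t\omega_0=\omega_0''+P\bar f$ with $\omega_0(0)=0$.
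The energy inequality gives $\|\omega_0\|_0\le cK$, and then the equation
gives $\|\dy_t\omega_0\|_{-2}\le cK$. As $U$ depends on one space variable,
\begin{equation}\label{q:U}
   [U]_W\le cK,\qquad|U_t|_{L^\infty}\le c\kappa^2K,\qquad|U_t''|\le c\gamma_3K.
\end{equation}
So \eqref{q:H1} holds for small $\delta_1$. Define $\psi_1=P\pt_1$ at each
time by
\begin{equation}\label{q:psi1}
   (1+\eps P\Ray_U)\psi_1=\eps\,\dy_x^{-1}P\ft.
\end{equation}
By \eqref{q:raybd}, $\eps P\Ray_U$ has norm at most $\frac12$ on such
functions, both in $|\cdot|$ and in $\|\cdot\|_{-1}$. It also commutes with
$\dy_x$. Hence $\|\dy_x\psi_1\|_{-1}\le2\eps K$, and so
\[
   |\dy_x\gb\psi_1|+\kappa^{-1}|\dy_x\omega_1|\le c\delta_1,\qquad
   |\omega_1|\le c\eps K\gamma_3.
\]
By \eqref{q:aniso}, condition \eqref{q:H2} holds too. Differentiating
\eqref{q:psi1} in time, we get
\[
   |\dy_t\psi_1|\le c\eps\bigl\{|P\dy_tf|+|U_t|_{L^\infty}|\omega_1|
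   +|U_t''|\,|\gb\psi_1|\bigr\}\le c\eps K\gamma_3.
\]

The residual is
\[
   r=P^\perp(f-\Ray_U\dy_x\psi_1)
   +\bigl\{\Delta\omega_1-\dy_t\omega_1-J(\psi_1,\omega_1)\bigr\}.
\]
By \eqref{q:raybd}, the first part has $\|\cdot\|_{-1}$ norm at most $cK$. It
contains only $|\kb|>\kappa$, so it contributes at most $cK/W(\kappa)$ to $R$.
Next, $J(\psi_1,\omega_1)$ is a sum of second derivatives of products
$\dy_i\psi_1\dy_j\psi_1$, so \eqref{q:H2} gives
$|J(\psi_1,\omega_1)|_{-2}\le c|\omega_1|$. The part in braces therefore has
$|\cdot|_{-2}$ norm at most $c\eps K\gamma_3$, and it contains only
$|\kb|\le2\kappa$. Altogether $R\le c\kappa\rho$.

Lemma~\ref{t:arnold} and Gronwall's inequality now give
$\limsup\{E(t)+\int_t^{t+1}D\dtau\}\le c\kappa^2\rho^2$. Since
$w=\omega_1+(\phi-P\bar\phi)$ and
$|\omega_1|+\kappa^{-1}|\gb\omega_1|\le c\rho$, the lemma follows.\qed

\medskip
For the rest of this section, $W(z)=(1+z)^m$.

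\begin{theorem}\label{t:main}
Let $m\ge0$ and assume \eqref{q:K}. For all $\eps>0$ and $K>0$, every solution
of \eqref{q:eq} satisfies
\begin{equation}\label{q:main}
   \limsup_{t\to\infty}\Bigl\{|\tilde\vb(t)|^2+\int_t^{t+1}|\wt|^2\dtau\Bigr\}
   \le cK^2\bigl\{(\eps K)^{m+1}+\eps^{(m+1)/2}+\eps^2\bigr\}.
\end{equation}
\end{theorem}

\pf
Take $\kappa=\min\{(\delta_1/\eps K)^{1/2},\eps^{-1/4}\}$. If $\kappa<1$, the
right-hand side is at least a constant times $K^2$, and \eqref{q:ens}
suffices. Otherwise
$\eps\gamma_3\le c\eps(1+\kappa^{3-m})\le c(\eps+\kappa^{-m-1})$. Thus
$\rho\le cK(\kappa^{-m-1}+\eps)$, and we apply Lemma~\ref{t:ref}.\qed

\subsection{Pointwise Bounds in $H^s$}\label{s:hs}

When $K$ is fixed, parabolic smoothing turns the energy bound in
\eqref{q:main} into bounds on derivatives.

\begin{theorem}\label{t:hs}
Assume \eqref{q:K}, let $s\in[0,m]$ be an integer, and put $q=(m+1-s)/4$.
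There is an $M=M(K,m,\Dom)$ such that, for $\eps\le\frac12$,
\begin{equation}\label{q:hs}
   \limsup_{t\to\infty}|\wt(t)|_s^2\le M\times
   \begin{cases}\eps^{2q}&\text{if }q<1,\\
   \eps^2\log(1/\eps)&\text{if }q=1,\\
   \eps^2&\text{if }q>1.\end{cases}
\end{equation}
If $f$ is steady, the logarithm may be omitted.
\end{theorem}

\pf
Let $\mathcal{A}=-\Delta+\eps^{-1}\dy_x\Delta^{-1}$ and
$\ell(t)=\int_0^t\ex^{-(t-\tau)\mathcal{A}}\ft(\tau)\dtau$. On non-zonal modes
with $n\le|\kb|<2n$, the operators $\ex^{-t\mathcal{A}}$ and
$\mathcal{A}^{-1}$ have norms at most $\ex^{-n^2t}$ and $c\eps n^2$. The
corresponding block $\ell_n$ therefore satisfies $|\ell_n|\le cKn^{-1-m}$.
Integrating by parts in $\tau$, it also satisfies
$|\ell_n|\le c\eps Kn^{3-m}$. Summing over dyadic $n$,
\[
   |\ell(t)|_s^2\le cK^2\sum_nn^{-8q}\min\{1,\eps n^4\}^2,
\]
which obeys the bound in \eqref{q:hs}. If $f$ is steady and $q=1$, then
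$\ell=(1-\ex^{-t\mathcal{A}})\mathcal{A}^{-1}\ft$ and $|\ell|_s\le c\eps K$.

Let $X=\limsup|\wt|_s$, which is finite. The function $\wt-\ell$ solves the
linear equation forced by the non-zonal part of
$-J(\psi,\wt)-J(\pt,\wb)$. Since $H^{s+1}\cdot H^s\subset H^{s-1/2}$, the
$|\cdot|_{s-3/2}$ norm of this forcing is at most $c|\omega|_s|\wt|_s$. As
$\ex^{-t\mathcal{A}}$ smooths like the heat semigroup, Duhamel's formula gives,
for $N\ge1$,
\begin{equation}\label{q:duh}
   \limsup|\wt-\ell|_s\le MX,\qquad
   \limsup|P_N^\perp(\wt-\ell)|_s\le MN^{-1/2}X.
\end{equation}
Fix $N$ with $MN^{-1/2}\le\frac12$. Then
\[
   X\le2\limsup|\ell|_s+2N^{s+1}\limsup|\wt|_{-1}.
\]
By Theorem~\ref{t:main}, the last term is at most
$M(\eps^{(m+1)/4}+\eps)$.\qed

\subsection{Lower Bounds}\label{s:low}

We now show that the enstrophy bound in Theorem~\ref{t:main}, and all the
rates in Theorem~\ref{t:hs}, are optimal.

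\begin{theorem}\label{t:low}
{\rm(a)} Let $m\ge0$ and $\eta>0$. Whenever $\eps\le1$ and
$\eps K^{1+\eta}\le1$, there exist a steady force satisfying \eqref{q:K} and a
steady solution with
\[
   |\wt|^2\ge c^{-1}K^2\bigl\{(\eps K)^{m+1}+\eps^{(m+1)/2}+\eps^2\bigr\}.
\]
{\rm(b)} In each of the three cases in \eqref{q:hs} and for all small $\eps$,
there exist a force with $K=1$ and a solution for which the reverse inequality
holds, with a positive constant independent of $\eps$.
\end{theorem}

\pf
Let $k_1=2\pi/L_1$ and $n\in(2\pi/L_2)\mathbb{N}$. The flow
$\omega=A\cos k_1x\sin ny$ has $J(\psi,\omega)=0$. It is a steady solution for
a force with $\|f\|_{-1}\le cAn^{m-1}(n^2+\eps^{-1}n^{-2})$. Choosing
$n\simeq\eps^{-1/4}$ or $n\simeq1$ gives the last two terms in (a), and gives
(b) for $q\ne1$.

For (b) with $q=1$, take a nonzero $\varrho\in C_c^\infty(\frac14,1)$ with
$\varrho\ge0$. The functions
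$\varrho_j(t)=\sum_{p\in\mathbb{Z}}\varrho(4^j(p-t))$, $j\ge0$, have disjoint
supports. With $n_j=2^{j+1}\pi/L_2$ and
$\Omega_j=k_1/\{\eps(k_1^2+n_j^2)\}$, put
\[
   f=c^{-1}\eps\sum_{\eps n_j^4\le1}n_j^{2-s}\varrho_j(t)
   \cos(k_1x+\Omega_jt)\sin n_jy.
\]
Then $|f|_{s+2}+|\dy_tf|_s$ is bounded uniformly in $\eps$, and $K=1$ for a
suitable $c$. Each term has the frequency of the free wave. At integer times
$t\ge1$, the $j$th mode of $\ell$ therefore has amplitude
\[
   c^{-1}\eps n_j^{2-s}\int_0^t\ex^{-(k_1^2+n_j^2)(t-\tau)}\varrho_j(\tau)\dtau
   \ge c^{-1}\eps n_j^{-s}.
\]
So $\limsup|\ell|_s^2\ge c^{-1}\eps^2\log(1/\eps)$. By \eqref{q:duh},
$\limsup|\ell|_s\le(1+M)X$, which proves (b).

It remains to obtain the first term in (a). For bounded $K$ it is dominated by
the second, so we take $K$ large. We construct a wavy jet that solves the
inviscid equation to high order.

Let $\Psi_0(y)$ be smooth, odd and periodic, with $\Psi_0=-\sinh y$ for
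$|y|\le L_2/4$. Let $g=\operatorname{arsinh}$. For $\theta$ supported in this
strip and a constant $B$, put $\Psi=\Psi_0+\theta$ and
\[
   \mathcal{E}=\Delta\theta-\theta+B\{g(\Psi_0+\theta)-g(\Psi_0)\}.
\]
In the strip, $\Delta\Psi+By=\Psi-Bg(\Psi)+\mathcal{E}$. Outside it, $\Psi$ is
zonal and $\mathcal{E}=0$. Hence
\begin{equation}\label{q:euler}
   J(\Psi,\Delta\Psi)+B\Psi_x=J(\Psi,\mathcal{E})\qquad\text{on }\Dom.
\end{equation}
For large $k\in k_1\mathbb{N}$ and a parameter $a\in(0,1]$, set
\[
   h=1/k,\quad X=kx,\quad Y=h^{-1/2}y,\quad
   \theta=ah^{3/2}\Theta(X,Y),\quad B=k^2b.
\]
Taylor expansion gives
\[
   a^{-1}h^{1/2}\mathcal{E}\sim\Theta_{XX}+b\Theta
   +h\bigl(\Theta_{YY}-\tfrac12bY^2\Theta\bigr)+\sum_{n\ge2}h^np_n,
\]
where each $p_n$ is a polynomial in $(Y,\Theta,a,b)$, divisible by $\Theta$
and odd under $(Y,\Theta)\mapsto(-Y,-\Theta)$. We make this series vanish with
$\Theta=\sum h^n\Theta_n$ and $b=1+\sum_{n\ge1}h^nb_n$. Here each $\Theta_n$
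is a cosine polynomial in $X$ whose coefficients are odd Schwartz functions of
$Y$.

Take $b_1=3/\sqrt2$ and $\Theta_0=Y\exp(-Y^2/\sqrt8)\cos X$. The factor of
$\cos X$ spans the kernel of the harmonic oscillator
$\mathcal{H}=\dy_Y^2-\frac12Y^2+b_1$. So orders $0$ and $1$ vanish provided
that $\Theta_1$ has only a $\cos X$ component. At order $n\ge2$ we need
\[
   (\dy_X^2+1)\Theta_n+\mathcal{H}\Theta_{n-1}+b_n\Theta_0=G_n,
\]
where $G_n$ depends only on $\Theta_0,\dots,\Theta_{n-2}$ and
$b_1,\dots,b_{n-1}$. In the $\cos X$ component, we choose $b_n$ to satisfy the
solvability condition for $\mathcal{H}$, and solve for the $\cos X$ component
of $\Theta_{n-1}$. On all other components $\dy_X^2+1$ is invertible, which
determines the rest of $\Theta_n$. Everything depends polynomially on $a$.

Now truncate both series, and multiply $\theta$ by a fixed even cut-off that
equals $1$ near $y=0$. For any prescribed $N$, truncation at a high enough
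order gives $\|J(\Psi,\mathcal{E})\|_{-1}\le ck^{-N}$, uniformly in $a$. With
$a=k^{-m-5/4}$ we have $|\theta|\simeq ah^{7/4}=k^{-m-3}$, so
\[
   \|\Delta^2\Psi\|_{-1}\le c,\qquad|\Delta\tilde\Psi|\simeq k^{-m-1}.
\]
Put $U_0=1/(\eps B)$. By \eqref{q:euler}, $\psi=U_0\Psi$ is a steady solution
for the force $f=-U_0\Delta^2\Psi+U_0^2J(\Psi,\mathcal{E})$. Choose
$k^2\simeq C/(\eps K)$, so that $U_0\simeq K/C$. The hypothesis gives
$K\le ck^{2/\eta}$. Thus $\|f\|_{-1}\le K$ if $N\ge2/\eta$ and $C$ is a large
constant, while $|\wt|^2\simeq U_0^2k^{-2m-2}\simeq K^2(\eps K)^{m+1}$.\qed

\section{The Threshold for a Trivial Attractor}\label{s:attr}

From now on $f$ is steady. Let $\beta_*(K)$ be the infimum of those $\beta_0$
for which the global attractor is a single point whenever $\eps^{-1}>\beta_0$
and $\|f\|_{-1}\le K$.

\begin{theorem}\label{t:attr}
Let $K$ be large. If $W(z)=(1+z)^m$ with $m\ge0$, then
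\begin{equation}\label{q:sob}
   c^{-1}K^{1+2/(3m+3)}\le\beta_*(K)\le c\,K^{1+2/(m+2)}\log K.
\end{equation}
If $W(z)=\exp(z^\alpha)$ with $0<\alpha<1$, then
\begin{equation}\label{q:gev}
   c^{-1}K(\log K)^{2/\alpha}\le\beta_*(K)\le c\,K(\log K)^{2/\alpha}.
\end{equation}
When $\eps^{-1}$ exceeds the upper bound, all solutions converge exponentially
in $L^2$ to one steady state. The lower bounds are realised by forces that
have at least two steady states.
\end{theorem}

In terms of the Grashof number alone, the threshold thus lies between
$G^{5/3}$ and $G^2\log G$. For $f\in H^2$, the case of \cite{aw}, it lies
between $K^{7/6}$ and $K^{7/5}\log K$.

\subsection{Global Stability}\label{s:stab}

Put $\vartheta=K/\{\kappa^2W(\kappa)\}+\eps K\gamma_2$. We claim that
exponential convergence holds if, for a small $\delta_2>0$ and some
$\kappa\ge3$,
\begin{equation}\label{q:cond}
   \eps K\kappa^2\le\delta_2,\qquad\eps\kappa^4\le1,\qquad
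   \vartheta\,(\log\kappa)^{1/2}\le\delta_2.
\end{equation}

Let $\omega_*$ be a steady solution, with zonal velocity $U_*$. By
\eqref{q:ens}, $|\gb\omega_*|\le K$, so
$|U_*|_{L^\infty}+|U_*'|_{L^\infty}+|PU_*|_{L^\infty}\le cK$. We use $\omega_*$
as the reference flow, with $\omega_0=P\wb_*$ and
$\omega_1=\omega_*-\omega_0$. Then $r=0$ and \eqref{q:H1} holds. Since
$\rho\le2\kappa\vartheta$, Lemma~\ref{t:ref} applied to $\omega_*$ gives
\begin{equation}\label{q:w1}
   |\omega_1|\le c\kappa\vartheta,\qquad|\gb\omega_1|\le c\kappa^2\vartheta,
   \qquad|\gb P^\perp\psi_1|\le c\vartheta.
\end{equation}

To control the low modes of $\psi_1$, we write the non-zonal part of the
steady equation as
\[
   \eps^{-1}\pt_*=\dy_x^{-1}\bigl\{\ft+\Delta\wt_*-\tilde J(\pt_*,\wt_*)\bigr\}
   -\Ray_{U_*}\pt_*.
\]
Let $X=|\gb\pt_*|$. We have $|\gb P\ft|\le\gamma_2K$. For the other terms we
use $|\gb Pg|\le\kappa^2|g|_{-1}$, the divergence form in \eqref{q:ray}, and
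Agmon's inequality $|\gb\pt_*|_{L^\infty}^2\le cX|\gb\wt_*|$. This gives
\begin{align*}
   X&\le c\vartheta+c\eps\kappa^2\bigl\{|\gb\wt_*|
   +|\gb\pt_*|_{L^\infty}|\wt_*|+KX\bigr\}\\
   &\le c\vartheta+c\eps\kappa^4\bigl(\vartheta+X^{1/2}\vartheta^{3/2}\bigr)
   +c\delta_2X.
\end{align*}
Hence $X\le c\vartheta$, and so $|\gb\psi_1|\le c\vartheta$. Together with
\eqref{q:w1} and \eqref{q:log}, this bounds the left-hand side of
\eqref{q:H2} by $c\vartheta(\log\kappa)^{1/2}|\gb g|$. Lemma~\ref{t:arnold}
now gives
\[
   |\omega(t+t')-\omega_*|^2\le c\kappa^2\ex^{-t'/c}|\omega(t)-\omega_*|^2
   \qquad(t>0,\ t'\ge0)
\]
for every solution, proving the claim.

For the Sobolev weight, take $\kappa^{m+2}=CK(\log K)^{1/2}$ with $C$ large.
Since $\gamma_2\le4\kappa^2$, conditions \eqref{q:cond} hold when $\eps^{-1}$
exceeds the upper bound in \eqref{q:sob}. For the Gevrey weight, take
$\kappa=(\log K)^{1/\alpha}$. Then $\vartheta\le\kappa^{-2}+c\eps K$, and
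\eqref{q:cond} holds when $\eps^{-1}$ exceeds the upper bound in
\eqref{q:gev}.\qed

\subsection{Multiple Steady States}\label{s:mult}

We construct a steady flow at which the linearised operator has a kernel. It
consists of a jet carrying a stationary wave. A small change in the jet shifts
the phase of the wave, and the resulting Reynolds stress sustains that change.

Let $y_0=L_2/10$ and $I_j=\{|y|\le jy_0\}$. We fix even periodic functions
$u_+$, $u$ and $\zeta$ as follows:
\begin{itemize}
\item $u_+=1$ on $I_1$ and $u_+>1$ elsewhere;
\item $u=u_+$ on $I_4$, and $u$ has zero mean;
\item $\zeta=1$ on $I_2$, and $\zeta$ is supported in the interior of $I_3$.
\end{itemize}
All fixed functions are smooth and, for the Gevrey weight, of Gevrey order
strictly between $1$ and $1/\alpha$. They and $1/u_+$ then have
$[\cdot]_{W^\sharp}<\infty$ for every weight $W^\sharp(z)=(1+z)^jW(pz)$ with
$j,p\ge0$.

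For large $k\in(2\pi/L_1)\mathbb{N}$, Lemma~\ref{t:wave} in the Appendix
provides a number $B=k^2+\Oh(1)$ and an odd function $e(y)$ with
\[
   e''+(\lambda-k^2)e=0,\qquad\lambda:=(B-u_+'')/u_+.
\]
Note that $\Ray_u+B=u\,(\Delta+\lambda)$ on $I_4$. As $k\to\infty$, $e$ tends
in $H^1$ to the function $e_\infty$ that equals $y_0^{-1/2}\sin(\pi y/y_0)$ on
$I_1$ and vanishes elsewhere.

Write $\langle V\rangle=\int Ve_\infty^2\,\mathrm{d}y$. We fix an odd function
$a_1$ supported in $I_1$ such that the zero-mean function $Z$ defined by
\begin{equation}\label{q:Z}
   Z'=\tfrac12(a_1e_\infty'-a_1'e_\infty)\qquad\text{satisfies}\qquad
   \langle Z\rangle=1.
\end{equation}
To see that this is possible, let $Y$ be the odd primitive of
$e_\infty^2-1/L_2$. Then
$\langle Z\rangle=-\frac12\int a_1(2e_\infty'Y+e_\infty Y')\,\mathrm{d}y$, and
the bracket is an odd function with nonzero derivative at $y=0$.

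\medskip\noindent{\it The base flow.}
Let $N$ be a large constant and let $\Lambda=NW(c_1k)$, with $c_1$ fixed
below. Given $U_0$, let $k$ be the largest admissible wavenumber with
$Nk^3\Lambda^3\le U_0$. Then
\begin{equation}\label{q:par}
   Nk^3\Lambda^3\le U_0\le cNk^3\Lambda^3=\exp(\oh(k)).
\end{equation}
Below, $c$ does not depend on $N$, and $\oh(\cdot)$ refers to $k\to\infty$
with $N$ fixed. With $\Psi$ the odd primitive of $-u$, and for $0\le s\le2$,
we put
\[
   \eps^{-1}=BU_0,\qquad\psi_*=U_0\Psi+\theta,\qquad\theta=a(y)\cos kx,\qquad
   a=\Lambda\zeta e+s\Lambda^{-1}a_1.
\]
This is a steady solution for the force
\[
   f=-\Delta^2\psi_*+J(\theta,\Delta\theta)+U_0(\Ray_u+B)\theta_x.
\]

For any of the weights $W^\sharp$, we have
$W^\sharp(z+z')\le W^\sharp(2z)+W^\sharp(2z')$. Combining this with
Lemma~\ref{t:wave}(iv), any product of $e$, fixed functions, $\cos kx$ and
$\sin kx$ that carries $j$ derivatives in total has
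$[\cdot]_{W^\sharp}\le ck^jW^\sharp(ck)$. We fix $c_1$ so that this holds with
$W(c_1k)$ for the finitely many products that make up $f$. In particular,
\begin{equation}\label{q:theta}
   |\gb^j\theta|_{L^\infty}\le ck^j\Lambda\quad(j\le4),\qquad
   |a|_{H^1}\le c\Lambda,
\end{equation}
and the first two terms of $f$ have $\|\cdot\|_{-1}$ norm at most
$cU_0+ck^3\Lambda^3$. The last term of $f$ is
\[
   -kU_0\sin kx\,\bigl\{s\Lambda^{-1}\bigl(a_1''+(B-k^2)a_1\bigr)
   +\Lambda u\,(2\zeta'e'+\zeta''e)\bigr\}.
\]
The part containing $a_1$ has norm at most $cU_0\Lambda^{-1}W(c_1k)\le cU_0$.
The function $2\zeta'e'+\zeta''e$ is $\Oh(\exp(-k/c))$ in $L^2$ by
Lemma~\ref{t:wave}(iii), and it is $\exp(\oh(k))$ in the norm with weight
$W^2$. By Cauchy--Schwarz, it is exponentially small in the norm with weight
$W$. Thus
\begin{equation}\label{q:fbd}
   \|f\|_{-1}\le c_2U_0.
\end{equation}

\medskip\noindent{\it The linearised problem.}
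We seek a nonzero $\chi$, odd in $y$ and $2\pi/k$-periodic in $x$, in the
kernel of the steady equation linearised at $\psi_*$. Put $\phi=\Delta\chi$
and $V=-\bar\chi'$, and let $b(y)\sin kx$ be the $\sin kx$ component of
$\chi$. The non-zonal equation is
\begin{gather}
   U_0(\Ray_u+B)\cht_x-\Delta\pht+\tilde\Nl+\Sr=0,\label{q:lin}\\
   \Nl:=J(\theta,\pht)+J(\cht,\Delta\theta),\qquad\Sr:=\Ray_V\theta_x.\notag
\end{gather}
Since $\bar\Nl=\dy_y^2\,\overline{\theta_x\cht_y+\cht_x\theta_y}$, the zonal
equation $\bar\phi''=\bar\Nl$ holds if
\begin{equation}\label{q:zon}
   V'=\tfrac12k\,(ab'-a'b).
\end{equation}

Let $V$ be even with zero mean and $|V|_{H^1}\le1$, and let $\cht\in H^3$
solve \eqref{q:lin}. Put $D=|\gb\pht|$, so that $|\pht|\le D/k$ and
$|\gb\cht|\le D/k^2$. Writing $\Nl$ and $\Sr$ in divergence form and using
\eqref{q:theta}, we get $|\Nl|_{-1}\le c\Lambda D$ and
$|\Sr|_{-1}\le ck^2\Lambda$. On $I_4$, equation \eqref{q:lin} reads
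\begin{equation}\label{q:ell}
   \Delta\cht+\lambda\cht=h:=(U_0u_+)^{-1}\dy_x^{-1}(\Delta\pht-\tilde\Nl-\Sr).
\end{equation}
Split $\cht=\chi_1+\chi_2$, where $\chi_1$ has $x$-wavenumbers $\pm k$ and
$\chi_2$ contains the higher harmonics. The source $\Sr$ has no higher
harmonics, and $\lambda\le k^2+c$. So Lemma~\ref{t:agmon} with $n=2k$ and
\eqref{q:par} give
\begin{equation}\label{q:high}
   D_2:=|\gb\chi_2|_{L^2(I_3)}\le c\Lambda D/(U_0k).
\end{equation}

Test \eqref{q:lin} with $w\pht$, where $w=B/(B-u'')$. The first term drops
out, and $w-1$ is $\Oh(k^{-2})$ with all its derivatives. Hence
\[
   \tfrac12D^2\le ck^2\Lambda D+|(\Nl,w\pht)|,\qquad
   (\Nl,w\pht)=-\tfrac12(w'\theta_x,\pht^2)+(J(\cht,\Delta\theta),w\pht).
\]
A product of three first harmonics has zero integral. Every surviving term in
$(\Nl,w\pht)$ therefore has a factor $\gb\chi_2$ or $\Delta\chi_2$, and its
integrand is supported in $I_3$. Integrating by parts once in the latter case
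and using \eqref{q:theta}, we obtain
\[
   |(\Nl,w\pht)|\le ck^2\Lambda DD_2\le ck\Lambda^2U_0^{-1}D^2\le ck^{-2}D^2.
\]
We conclude that
\begin{equation}\label{q:apr}
   D\le ck^2\Lambda,\qquad|h|_{-1}+D_2\le ck\Lambda^2/U_0\le c/(Nk^2\Lambda).
\end{equation}

The operator acting on $\cht$ in \eqref{q:lin} is a compact perturbation of
$-\Delta^2:H^3\to H^{-1}$, and by \eqref{q:apr} it is injective. So
\eqref{q:lin} has a unique solution, depending linearly on $V$ and
continuously on $s$. Let $\Tm_sV$ be the zero-mean primitive of the right-hand
side of \eqref{q:zon}. Then $\Tm_s$ is a norm-continuous family of operators
on the even, zero-mean functions in $H^1$. We need a nonzero fixed point.

\medskip\noindent{\it Reduction to rank one.}
By \eqref{q:ell}, $b''+(\lambda-k^2)b$ agrees on $I_4$ with a function of
$y$ whose $H^{-1}$ norm is at most $ck|h|_{-1}$. Let $\zeta_1$ be an even
cut-off, equal to $1$ on $I_3$ and supported in the interior of $I_4$. For
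$2y_0<|y|<4y_0$ we have $\lambda\le(1-1/c)k^2$. Lemma~\ref{t:agmon} with $n=k$
thus bounds the $H^1$ norm of $b$ on the support of $\zeta_1'$ by
$c/(Nk^2\Lambda)$. Applying Lemma~\ref{t:wave}(ii) to $\zeta_1b$, we find a
number $A$ with
\begin{equation}\label{q:b}
   |b-Ae|_{H^1(I_3)}\le c/(Nk\Lambda).
\end{equation}

To compute $A$, test \eqref{q:lin} with $g=g_0(y)\sin kx$, where
$g_0=\zeta e/u_+$ is bounded in $H^1$. The first term gives
$U_0(\cht_x,(2\zeta'e'+\zeta''e)\sin kx)$, which is exponentially small. Only
$\chi_2$ contributes to $(\Nl,g)$, so $|(\Nl,g)|\le ck^3\Lambda D_2\le ck$.
Separating the $x$- and $y$-derivatives in the other two terms,
\begin{align*}
   -(\Delta\pht,g)&=-k^4\,\tfrac12L_1\textstyle\int bg_0\,\mathrm{d}y+\Oh(D),\\
   (\Sr,g)&=k^3\,\tfrac12L_1\textstyle\int Vag_0\,\mathrm{d}y+\Oh(k\Lambda).
\end{align*}
Hence $k\int bg_0=\int Vag_0+\Oh(\Lambda/k)$. By \eqref{q:b},
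Lemma~\ref{t:wave}(i) and $\Lambda\ge N$,
\[
   kA/\Lambda=\langle V\rangle+\Oh(1/N)+\oh(1).
\]

We insert this in \eqref{q:zon}. The error $b-Ae$ contributes at most
$ck|a|_{H^1}|b-Ae|_{H^1(I_3)}\le c/N$ in $L^2$. The pairing of $Ae$ with
$\Lambda\zeta e$ is $-\frac12kA\Lambda\zeta'e^2$, which is exponentially
small. What remains is $\frac12s(kA/\Lambda)(a_1e'-a_1'e)$. By \eqref{q:Z},
\[
   \Tm_sV=s\langle V\rangle Z+\mathcal{E}_sV,\qquad
   \sup_{0\le s\le2}\|\mathcal{E}_s\|\le c/N+\oh(1).
\]
Fix $N$ large and then take $k$ large. The continuous function
$d(s)=1-s\langle(1-\mathcal{E}_s)^{-1}Z\rangle$ has $d(0)=1$ and $d(2)<0$. At
a zero of $d$, the function $V=(1-\mathcal{E}_s)^{-1}Z$ is a nonzero fixed
point of $\Tm_s$. This gives the required $\chi$.

\medskip\noindent{\it Conclusion.}
By elliptic regularity $\chi$ is smooth. For $W_T=\min\{W,T\}$, the linearised
equation gives $|W_T(|\gb|)\chi|_4\le C|W_T(|\gb|)\chi|_3$ with $C$
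independent of $T$. Absorbing the high modes and letting $T\to\infty$, we get
$\|\chi\|_4<\infty$, and hence $\|J(\chi,\phi)\|_{-1}<\infty$.

Since the equation is quadratic, $\psi_*+\tau\chi$ and $\psi_*-\tau\chi$ are
both steady solutions for the force $f+\tau^2J(\chi,\phi)$. Take
$U_0=K/(2c_2)$ and $\tau>0$ small. By \eqref{q:fbd}, this force has norm at
most $K$, while $\eps^{-1}\simeq k^2K$. By \eqref{q:par},
$k\simeq K^{1/(3m+3)}$ for the Sobolev weight and
$k\simeq(\log K)^{1/\alpha}$ for the Gevrey weight. This proves the lower
bounds in Theorem~\ref{t:attr}.\qed

\appendix

\section{A Trapped Rossby Wave}\label{s:app}

We use the notation of \S\ref{s:mult}, and identify a set of latitudes with
the corresponding strip in $\Dom$. The first lemma is a standard exponential
decay estimate in the manner of Agmon \cite{agmon}.

\begin{lemma}\label{t:agmon}
Let $I'$ be a compact subset of an open set $I$ of latitudes. Suppose that $g$
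and $h$ contain only $x$-wavenumbers of modulus at least $n\ge k$, and that on
$I$ we have $\Delta g+\lambda g=h$ and $\lambda\le(1-c_3)n^2$, where
$0<c_3<1$. Then, with $c$ depending on $I$, $I'$ and $c_3$,
\[
   |\gb g|_{L^2(I')}\le c\,|h|_{-1}+c\exp(-k/c)\,|\gb g|.
\]
\end{lemma}

\pf
Let $\varphi(y)$ be $\exp(-c_4k\operatorname{dist}(y,I'))$ times a cut-off
that is supported in $I$ and equals $1$ near $I'$. Testing with $\varphi^2g$,
\[
   c_3|\gb(\varphi g)|^2\le|\gb(\varphi g)|^2-(\lambda\varphi g,\varphi g)
   =|\varphi'g|^2-(h,\varphi^2g).
\]
Here $|\varphi'g|\le c_4|\gb(\varphi g)|+c\exp(-k/c)|g|$ and
$|\gb(\varphi^2g)|\le|\gb(\varphi g)|+|\varphi'g|$. It remains to take $c_4$
small.\qed

\begin{lemma}\label{t:wave}
For large $k$, there exist $B=k^2+\Oh(1)$ and an odd periodic solution $e$ of
$e''+(\lambda-k^2)e=0$ such that:
\begin{itemize}
\item[(i)] $\int e^2/u_+\,\mathrm{d}y=1$, and $e\to e_\infty$ in $H^1$ as
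$k\to\infty$;
\item[(ii)] $\min_A|g-Ae|_{H^1}\le c\,|g''+(\lambda-k^2)g|_{H^{-1}}$ for all
odd $g\in H^1$;
\item[(iii)] the $H^1$ norm of $e$ outside $I_2$ is at most $c\exp(-k/c)$;
\item[(iv)] $[e]_{W^\sharp}\le cW^\sharp(ck)$ for each weight $W^\sharp$, with
$c$ depending on $W^\sharp$.
\end{itemize}
\end{lemma}

\pf
On odd periodic functions, consider the form
\[
   \mathfrak{a}(g)=\int\bigl\{g'^2+\bigl(k^2(1-1/u_+)+u_+''/u_+\bigr)g^2\bigr\}
   \,\mathrm{d}y.
\]
Let $\sigma_1\le\sigma_2\le\cdots$ be its eigenvalues relative to
$\int g^2/u_+\,\mathrm{d}y$. Take $B=k^2+\sigma_1$, and let $e$ be a
normalised first eigenfunction. It solves the stated equation.

The $\sigma_j$ are bounded below, and test functions supported in $I_1$ give
$\sigma_j\le(j\pi/y_0)^2$. The $j$th eigenfunction is therefore bounded in
$H^1$, and its weak limits vanish outside $I_1$. Since $u_+''=0$ on $I_1$,
lower semicontinuity gives $\sigma_j\to(j\pi/y_0)^2$. With a suitable choice
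of sign it also gives $e\to e_\infty$ weakly in $H^1$ and $|e'|\to|e_\infty'|$.
This proves (i).

On the complement of $e$, orthogonal with respect to the weight $1/u_+$, the
form $\mathfrak{a}(g)-\sigma_1\int g^2/u_+$ dominates both
$(\sigma_2-\sigma_1)\int g^2/u_+$ and $|g'|^2-c|g|^2$. It is thus coercive in
$H^1$ uniformly in $k$, which gives (ii). For (iii), apply
Lemma~\ref{t:agmon} to $e\cos kx$ on $\{|y|>3y_0/2\}$, with $h=0$.

For (iv), let $S$ be the Fourier multiplier $\min\{W^\sharp(|\dy_y|),T\}$,
whose symbol is still submultiplicative. The equation gives
$|Se''|_{H^1}\le ck^2|Se|_{H^1}$, uniformly in $T$. Splitting at wavenumber
$Ck$,
\[
   |Se|_{H^1}\le W^\sharp(Ck)\,|e|_{H^1}+cC^{-2}|Se|_{H^1}.
\]
We take $C$ large and let $T\to\infty$. Then (iv) follows from
$[e]_{W^\sharp}\le c\,|W^\sharp(|\dy_y|)e|_{H^1}$.\qed

\end{document}
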